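# Unequal Error Protection on the AWGN Channel: Optimal Exponents for Any Number of Layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a message consists of $K$ layers, each with its own rate and required error exponent. How much power is needed to send it with a block code, without feedback, over the additive white Gaussian noise (AWGN) channel? This paper gives an explicit power $P^*$ below which the task is impossible. With lists of bounded size, $P^*$ is the exact answer for all rates and exponents. With ordinary decoding it is exact under a critical rate condition, which always holds near capacity. Under the same condition, we find the best exponent that spare power can give to a red alert message, a special bit, or a short header. The converse shows that the layers of every good code occupy at least as much of the output sphere as the cones of a superposition code.

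## I. Introduction

The parts of a transmission are rarely of equal value. Losing an alarm or a packet header costs more than losing payload, and losing the coarse description of an image costs more than losing its refinement. Unequal error protection (UEP) asks how reliability can be divided among such parts.

Borade, Nakiboğlu, and Zheng [1] distinguished two forms of this question. In *message-wise* UEP, certain messages are special. In *bit-wise* UEP, certain parts of every message are special. Nazer, Shkel, and Draper [2] solved a basic message-wise problem for the AWGN channel. They found the best exponent for one "red alert" message when the other messages need only a vanishing error probability. Their converse reserves a minimum volume for each decoding region and places that volume as far from the alert as possible.

Volume is not enough for the bit-wise problem. An error in an important layer is a confusion between two exponentially large families of codewords. Its probability depends on the shape of these families at noise levels where their members cannot be told apart. A converse has to deduce this shape from the reliability of the less important layers, and then repeat the deduction at every layer.

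This paper carries out that argument. The result is a sphere-packing bound for layered codes and a matching construction.

### A. Related Work

Shannon [3] determined the exponent of a single layer above the critical rate. For discrete channels without feedback, a special bit has exponent zero at capacity [1]. The tradeoff among several layers is known for variable-length codes with feedback [1], [4].

Without feedback, the natural construction is superposition coding [5]. Its exponents, and related outer bounds, have been studied for broadcast channels and for UEP in [6]–[9]. Weinberger and Merhav [10] suggested UEP as a way to improve band-limited parameter modulation. Burnashev [11] obtained sharp multiscale converses for the moments of the estimation error, of order two and higher, with unlimited bandwidth. We know of no published converse that matches superposition coding for an arbitrary number of layers on the channel considered here.

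Our achievability proof nests Gallager's bound [12], with one parameter per layer as in the generalized random energy model [13]. The converse uses the drift construction of Föllmer [14]; see also [15], [16]. The idea of rescaling this drift and applying convexity is taken from Chen [17], who proved that $\lambda^{-1}\log\mathbb E\,e^{\lambda F(\mathbf z)}$ is convex in $\lambda$ for convex $F$ and Gaussian $\mathbf z$. Lemma 6 is a local, dimension-dependent counterpart of that theorem. The header converse adapts Plotkin's averaging argument to drifts.

## II. Problem Statement

Logarithms are natural, and $|\cdot|$ is the Euclidean norm.

**Definition 1 (Messages).** The message $w=(w_1,\dots,w_K)$ is uniform, and layer $w_k$ takes $M_k=e^{nR_k+o(n)}$ values, with $R_k>0$. We write
$$r_k=R_1+\dots+R_k,\qquad \bar R_k=R_k+\dots+R_K,\qquad R=r_K,$$
with $r_0=\bar R_{K+1}=0$. The prefixes $(w_1,\dots,w_k)$ are the level-$k$ *nodes* of a tree whose leaves are the messages.

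**Definition 2 (Encoder and Channel).** Each message has a codeword $\mathbf x(w)\in\mathbb R^n$ with $|\mathbf x(w)|^2\le nP$. The receiver observes $\mathbf y=\mathbf x(w)+\mathbf z$, where $\mathbf z$ has the standard Gaussian law $\gamma$. Thus $P$ is the signal-to-noise ratio, and the capacity is $C=\frac12\log(1+P)$.

**Definition 3 (Decoder).** For each $k$, the decoder outputs a list of at most $\ell$ level-$k$ nodes, where $\ell$ does not depend on $n$. Let $p_k$ be the probability that this list misses the true prefix. *Ordinary decoding* is the case $\ell=1$.

**Definition 4 (Error Exponents).** Let $E_1\ge\dots\ge E_K\ge0$. A sequence of codes achieves these exponents if $p_k\le e^{-nE_k+o(n)}$ for all $k$ and $p_K\to0$. Layers with exponent zero can be merged, so we assume that only $E_K$ may vanish.

**Definition 5 (Special Information).** We consider three separate additions to a layered code with ordinary decoding.

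- A *red alert* is an extra codeword with $|\mathbf x(0)|^2\le nP_{\rm alert}$. The decoder may raise a flag in addition to estimating $w$. The false alarm probability must vanish, and $E_{\rm ALERT}$ is the best exponent of the probability of missed detection.
- A *special bit* is an extra uniform bit, encoded jointly with $w$ within the power $P$. Its best error exponent is $E_{\rm BIT}$.
- A *header* is defined in the same way but takes $J_n$ values, where $J_n\to\infty$ and $\log J_n=o(n)$. Its best error exponent is $E_{\rm HEAD}$.

In each case the layers must still achieve $E_1,\dots,E_K$.

### A. High-Dimensional Geometry

Let $\Omega$ be the sphere of radius $\sqrt n$ and $\mu$ its uniform probability measure. We use three standard facts.

- Under $\gamma$, direction and length are independent, and $|\mathbf z|^2/n$ has the large deviations rate $I(\nu)=\frac12(\nu-1-\log\nu)$.
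- A cap whose half-angle has sine $e^{-D}$ has measure $e^{-nD+o(n)}$ [3].
- If $\mu(A)\ge e^{-nt-o(n)}$ with $t>0$, the points within distance $c\sqrt{nt}$ of $A$ have measure tending to one. Here $c$ is a universal constant (Lévy's inequality).

For $b\ge0$, define
$$H(b)=\max_{r>0}\,[\,br-I(r^2)\,].$$
The maximizer $\xi=\xi(b)\ge1$ solves $\xi-1/\xi=b$. Integrating in polar coordinates gives the following.

**Lemma 1.** *Let $\Gamma$ be positively homogeneous of degree one, and let $b\ge0$. Suppose $\Gamma\ge nb-o(n)$ on a set $A\subset\Omega$ with $\mu(A)\ge e^{-nD-o(n)}$. Then the integral of $e^\Gamma d\gamma$ over the cone through $A$ is at least $e^{n(H(b)-D)-o(n)}$.*

For $a>0$ and $b\ge0$, define the *cone profile* and its *mass* by
$$\Pi(D)=a\sqrt{1-e^{-2D}}+be^{-D},\qquad m(D)=H(\Pi(D))-D .$$
To interpret $\Pi$, take codewords with a common component of length $a\sqrt n$ and a remainder whose best correlation with a typical orthogonal direction is $b$. Their best correlation with a point at the edge of a cap of measure $e^{-nD}$ is $\Pi(D)$.

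**Lemma 2.** *The function $m$ is nondecreasing on $[0,D^*]$ and attains its maximum $m^*$ at $D^*$, where*
$$D^*=\tfrac12\log\big(1+a^2/\xi(b)^2\big),\qquad m^*=a^2/2+H(b).$$

*Proof.* The value $m(D)$ is the maximum of $ax+bz-\frac12(x^2+z^2-1)+\log z$ on the ray $(x,z)=r(\sqrt{1-e^{-2D}},e^{-D})$. This function is concave, with its global maximum at $(a,\xi(b))$. A segment joining a point on one ray to this maximizer crosses every intermediate ray, which gives the monotonicity. ∎

## III. Main Results

Put $S_k=e^{2\bar R_k}-e^{2\bar R_{k+1}}$. This is the power that layer $k$ needs under successive decoding when no exponent is required. Give the layer a *gain* $g_k\ge1$, so that its power is $P_k=g_k^2S_k$. Define
$$\hat E_k(\mathbf g)=\min_{\sigma>0}\Big[\frac12\sum_{j\ge k}S_j(g_j-\sigma)^2+I(\sigma^2)\Big].\tag{1}$$
The minimizer $\sigma_k\ge1$ solves
$$\sigma_k^2e^{2\bar R_k}-\sigma_k\sum_{j\ge k}g_jS_j=1 .\tag{2}$$
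Substituting $r=\sigma e^{\bar R_k}$ gives the equivalent form
$$\hat E_k(\mathbf g)=\frac12\sum_{j\ge k}P_j+\bar R_k-H\Big(e^{-\bar R_k}\sum_{j\ge k}g_jS_j\Big).\tag{3}$$

The optimal gains come from a filling procedure.

1. Start with every gain equal to one, and raise all unfrozen gains together.
2. As soon as $\hat E_k(\mathbf g)=E_k$ for an unfrozen $k$, take the smallest such $k$ and freeze $g_k,\dots,g_K$. Call $k$ a *leader*.
3. Continue until $g_1$ is frozen.

The procedure ends because $\hat E_k$ is continuous and unbounded in $g_k$. Its output satisfies $g_1^*\ge\dots\ge g_K^*\ge1$ and $\hat E_k(\mathbf g^*)\le E_k$, with equality at the leaders. Layer 1 is always a leader. Set
$$P^*=\sum_k(g_k^*)^2S_k,\qquad \rho_k=\sigma_k(g_k-\sigma_k)e^{2\bar R_k},$$
and let $\rho^*$ be the largest $\rho_k$ over the leaders, evaluated at $\mathbf g^*$.

**Theorem 1.** *Fix any number of layers, any rates, and any exponents.*

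*(a) The exponents are not achievable with power $P<P^*$, for any list size.*

*(b) They are achievable with any power $P>P^*$ and some finite list size.*

*(c) If $\rho^*<1$, they are achievable with any power $P>P^*$ and ordinary decoding.*

**Theorem 2.** *For $P>P^*$,*
$$E_{\rm ALERT}\le\frac{P_{\rm alert}+P+2\sqrt{P_{\rm alert}(P-P^*)}}{2}-R,$$
$$E_{\rm BIT}\le E_1+\frac{P-P^*}{2},\qquad E_{\rm HEAD}\le E_1+\frac{P-P^*}{4}.$$
*If $\rho^*<1$, all three hold with equality.*

**Remark 1.** For $K=1$, (1) is Shannon's sphere-packing exponent, and $\rho^*<1$ says that the rate is above his critical rate. If also $E_1=0$, then $P^*=e^{2R}-1$ and the formula for $E_{\rm ALERT}$ is that of [2].

**Remark 2.** Fix the rates and let $P$ be close to $e^{2R}-1$. Then $P^*\le P$ forces all gains to be close to one, so $\rho^*<1$. Near capacity, Theorem 1 therefore determines the entire exponent region for ordinary decoding.

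**Remark 3.** For example, take $R_1=R_2=\frac12\log2$ and $P=4.125$. Equal protection gives both layers an exponent of about $0.018$. If the second layer needs only a vanishing error probability, the optimal gains are $(5/4,1)$, and the best exponent for the first layer is about $0.037$.

## IV. Codebook Construction

Fix gains $g_1\ge\dots\ge g_K\ge1$.

1. Working down from the root, give each level-$k$ node $u$ a vector $\mathbf s_u$ of length $\sqrt{nP_k}$. Draw it uniformly among the vectors orthogonal to those of its ancestors, independently of other choices given those vectors.
2. Let $\mathbf x(w)$ be the sum of the vectors on the path to $w$. Every codeword has power $Q=\sum_kP_k$.

The decoder also works down from the root. To expand a level-$(k-1)$ node, it projects $\mathbf y$ orthogonally to the vectors on that node's path. It then computes scores recursively, using parameters $\lambda_k\le\dots\le\lambda_K\le1$ that depend on $k$. A leaf has score $W_w=e^{\mathbf s_w\cdot\mathbf y}$, and a level-$j$ node has score
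$$W_u=e^{\mathbf s_u\cdot\mathbf y}\Big(\sum_{u'\text{ child of }u}W_{u'}^{\lambda_{j+1}}\Big)^{1/\lambda_{j+1}} .$$
The decoder keeps the $\ell$ children with the highest scores. Its lists have size at most $\ell^K$.

## V. Achievability

### A. Layers

Let $q_k$ be the probability that the true level-$k$ node is dropped when its true parent is expanded.

**Lemma 3.** *If $\ell\ge\rho_k$, the parameters can be chosen so that $\lambda_k=1/(1+\rho_k)$ and $\mathbb E\,q_k\le e^{-n\hat E_k(\mathbf g)+o(n)}$.*

*Proof.* Write $\sigma=\sigma_k$ and $Q_k=\sum_{j\ge k}P_j$. With $g_{K+1}=0$, choose
$$\frac1{\lambda_j}=\sigma\sum_{i\ge j}(g_i-g_{i+1})e^{2\bar R_{i+1}},\qquad k\le j\le K .$$
These parameters are ordered as required, and $1/\lambda_K=\sigma g_K\ge1$. Summation by parts and (2) give $1/\lambda_k=1+\rho_k$.

Since every $\lambda_j\le1$, the likelihood ratios relative to $\gamma$ of the leaves below a level-$k$ node $u$ sum to at most $W_ue^{-nQ_k/2}$. For fixed $\mathbf y$, sibling scores are i.i.d. over the ensemble. Given $W_u$, the probability that $\ell$ siblings score at least $W_u$ is therefore at most $(M_k\mathbb E[W^{\lambda_k}]/W_u^{\lambda_k})^{\rho_k}$. Hence
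$$\mathbb E\,q_k\le e^{-n(Q_k/2+\bar R_k)+o(n)}\int\big(M_k\,\mathbb E[W^{\lambda_k}]\big)^{1/\lambda_k}d\gamma .\tag{4}$$

Along a path, let $\sqrt n\,z_j$ be the component of $\mathbf y$ in the direction of the level-$j$ vector. Put $\nu_k=|\mathbf y|^2/n$ and $\nu_{j+1}=\nu_j-z_j^2$. Given the earlier vectors, the large deviations cost of $z_j$ is $-\frac12\log(\nu_{j+1}/\nu_j)$. Apply Jensen's inequality at each level, using $\lambda_j/\lambda_{j+1}\le1$, and then Laplace's method. The integral in (4) is at most $e^{n\max\Phi+o(n)}$, where
$$\Phi=\sum_{j\ge k}\Big[\sqrt{P_j}\,z_j+\frac1{\lambda_j}\Big(R_j+\frac12\log\frac{\nu_{j+1}}{\nu_j}\Big)\Big]-I(\nu_k).$$
With $1/\lambda_{K+1}=0$, the logarithmic terms in the sum can be rearranged as
$$\frac12\sum_{j\ge k}\Big(\frac1{\lambda_j}-\frac1{\lambda_{j+1}}\Big)\log\Big(1-\frac{z_k^2+\dots+z_j^2}{\nu_k}\Big).$$
The coefficients are nonnegative, so $\Phi$ is concave in $(z_k,\dots,z_K,\nu_k)$.

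Consider the point $z_j=\sigma\sqrt{S_j}$, $\nu_j=\sigma^2e^{2\bar R_j}$. There $\partial\Phi/\partial z_j=\sqrt{P_j}-z_jg_j/\sigma=0$. The derivative along the scaling $(z,\nu_k)\mapsto(cz,c^2\nu_k)$ vanishes by (2). This point is thus the global maximum, and its value is the $H$ term in (3). ∎

*Proof of Theorem 1(b) and (c).* Merge each leader with the layers that follow it, up to the next leader. This leaves (1) unchanged at the leaders. Apply Lemma 3 with the gains $\mathbf g^*$ and an integer $\ell>\rho^*$. By Markov's inequality, one codebook satisfies all the bounds up to a constant factor. The error probability of a merged layer is at most the sum of the $q$'s up to that layer. Its exponent is therefore at least that of its leader, which is the largest one required in its group.

If $E_K=0$, first raise $g_K$ slightly so that $p_K\to0$, and let the increase tend to zero slowly with $n$. ∎

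### B. Special Information

**Lemma 4.** *If $\rho^*<1$, the three exponents in Theorem 2 are achievable.*

*Proof.* Use the code above, with power $Q\to P^*$. Reserve $o(n)$ coordinates for the spare energy $n(P-Q)$.

For a bit or header, value $i$ selects a vector $\mathbf c_i$ of this energy in the reserved coordinates. It also selects an independently drawn layered codebook for the remaining coordinates. Let $Z_i=(\sum_uW_u^{\lambda_1})^{1/\lambda_1}$, summed over the level-one nodes of codebook $i$. The decoder maximizes $e^{\mathbf c_i\cdot\mathbf y}Z_i$.

Bound the indicator that $j$ beats $i$ by the square root of the ratio of their scores. Since $\lambda_1\ge1/2$, Jensen's inequality gives $(\mathbb E\sqrt{Z_i})^2\le(M_1\mathbb E[W^{\lambda_1}])^{1/\lambda_1}$. The estimate of (4) then bounds the expected pairwise error by
$$\exp\big(-|\mathbf c_i-\mathbf c_j|^2/8-nE_1+o(n)\big).$$
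For a bit, use antipodal vectors. For a header, use asymptotically orthogonal vectors, which exist by random selection in any dimension much larger than $\log J_n$. A union bound gives the two exponents.

For a red alert, reserve one coordinate and send $\sqrt{n(P-Q)}$ there. Let $\mathbf x(0)$ equal $-\sqrt{nP_{\rm alert}}$ in that coordinate and zero elsewhere. Then $|\mathbf x(w)-\mathbf x(0)|^2=n\Delta$ for every $w$, where
$$\Delta=P+P_{\rm alert}+2\sqrt{P_{\rm alert}(P-Q)}.$$
Raise the flag unless some $w$ satisfies $(\mathbf x(w)-\mathbf x(0))\cdot(\mathbf y-\mathbf x(0))\ge(1-\delta)n\Delta$. False alarms have vanishing probability, and a miss has probability at most $e^{nR-(1-\delta)^2n\Delta/2+o(n)}$. Let $\delta\to0$. ∎

## VI. Converse

By appending one coordinate, we may assume that $|\mathbf x(w)|^2=nP$ for all $w$. For a node $u$, define
$$F_u(\mathbf y)=\max_{w\text{ below }u}\mathbf x(w)\cdot\mathbf y,$$
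and write $F$ for this function at the root. These functions are convex, positively homogeneous, and $\sqrt{nP}$-Lipschitz. The proof has four steps.

- Lemma 5 gives two ways to pass to subcodes.
- Lemma 6 shows that a set on which a convex function is large can be moved a short distance to a larger set, losing no more than a cone profile would.
- Lemma 7 applies this move repeatedly, starting at the leaves. When a set meets its competitors, we merge them and move up the tree. The outcome is a lower bound on $F$.
- Lemma 8 shows that codes satisfying this bound must overlap, which forces errors.

All statements apply to codes given along any infinite set of blocklengths, so we may pass to subsequences freely. The $o(n)$ terms are uniform over the nodes considered.

**Lemma 5.** *(a) Any set containing a fixed fraction of the messages contains a layered subcode with the same rates and exponents.*

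*(b) If $E_K=0$ and $0<\eta<R_K$, there is a subcode whose last layer has rate $R_K-\eta$ and a positive exponent. Its other rates and exponents are unchanged.*

See Appendix A for the proof.

**Lemma 6.** *Fix $a>0$, $b\ge0$, and a compact interval in $(0,D^*)$. There are $c,\delta_0>0$ such that the following holds for $D$ in this interval and $0<\delta<\delta_0$.*

*Let $\Gamma$ be convex, positively homogeneous, and $\sqrt{nP}$-Lipschitz, with $\int e^\Gamma d\gamma\le e^{nm^*+o(n)}$. Suppose that $A\subset\Omega$ satisfies*
$$\mu(A)\ge e^{-nD-o(n)},\qquad \Gamma\ge n\Pi(D)-o(n)\ \text{ on }A .$$
*Then some $A'\subset\Omega$, all of whose points lie within $c\delta\sqrt n$ of $A$, satisfies these two inequalities with $D-\delta$ in place of $D$.*

See Appendix B for the proof.

**Lemma 7.** *Suppose codes of power $P$ achieve $E_1,\dots,E_K$. Let the gains satisfy $\hat E_k(\mathbf g)\le E_k$ for all $k$, and suppose $Q=\sum_kP_k<P$. Let $\Pi$ be the profile with*
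$$a=\sqrt{P-Q},\qquad b=e^{-R}\sum_kg_kS_k .\tag{5}$$
*For every $\bar t\in(0,C-R)$ and $\epsilon_0>0$, along a subsequence, $F\ge n(\Pi(\bar t)-\epsilon_0)$ on a subset of $\Omega$ of measure at least $e^{-n\bar t-o(n)}$.*

*Proof.* We first reduce to strict inequalities. The function $\hat E_k$ is convex in $\mathbf g$ and vanishes at $\mathbf 1$. Hence, for $0\le\tau\le1$,
$$\hat E_k\big(\mathbf 1+\tau(\mathbf g-\mathbf 1)\big)\le\tau\hat E_k(\mathbf g).\tag{6}$$
Taking $\tau$ just below one gives $\hat E_k<E_k$ whenever $E_k>0$. If $E_K=0$, then $g_K=1$, and we also apply Lemma 5(b) with a small $\eta$. Passing to a subcode can only decrease $F$, and $a$ and $b$ change continuously. We may therefore assume $\hat E_k<E_k$ for every $k$.

*Profiles.* For a small $\epsilon>0$, set
$$a_k^2=P-\sum_{j>k}P_j,\qquad b_K=0,\qquad b_{k-1}=e^{-R_k}b_k+\sqrt{P_k(1-e^{-2R_k})}-\epsilon .$$
Let $\Pi_k,m_k,D_k^*,m_k^*$ be the quantities associated with $(a_k,b_k)$. Then $a_0=a$ and $b_0=b-O(\epsilon)$. By (3), there is an $\eta_0>0$ such that, for all small $\epsilon$,
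$$m_k^*\ge P/2+\bar R_{k+1}-E_{k+1}+\eta_0,\qquad 0\le k<K.\tag{7}$$

We have $a_k^2=a_{k-1}^2+P_k$ and $1-e^{-2D-2R_k}=(1-e^{-2D})+e^{-2D}(1-e^{-2R_k})$. The Cauchy–Schwarz inequality therefore gives
$$\Pi_k(D+R_k)\ge\Pi_{k-1}(D)+\epsilon e^{-D},\qquad D\ge0 .\tag{8}$$
Put $\epsilon'=\epsilon e^{-C}$.

*Competitors.* Order the leaves by $\mathbf x(w)\cdot\mathbf y$, breaking ties by a fixed rule, and rank nodes by their best leaves. Let $u_j$ denote the level-$j$ ancestor of a level-$k$ node $u$, with $u_k=u$. Let $\mathcal D_u\subset\Omega$ be the set on which each of $u_1,\dots,u_k$ ranks among the first $n$ of its siblings. Among the level-$k$ descendants $u$ of a level-$j$ node, a point lies in at most $n^{k-j}$ of the sets $\mathcal D_u$.

For an internal node $u$, let $F_{(1)}\ge F_{(2)}\ge\cdots$ be the ordered values of its children's functions. Define
$$\Gamma_u=\frac1n\sum_{i=1}^nF_{(i)}.$$
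For a leaf, put $\Gamma_w=F_w$. The function $\Gamma_u$ is a maximum of averages of convex functions. It is thus convex, homogeneous, $\sqrt{nP}$-Lipschitz, and at most $F_u$.

The decoder always misses one of the first $\ell+1$ children of $u$. If $u$ is at level $k$, the level-$(k+1)$ error probabilities of its leaves therefore sum to at least $\int e^{F_{(\ell+1)}-nP/2}d\gamma$. Also,
$$\Gamma_u\le\tfrac\ell nF_{(1)}+\big(1-\tfrac\ell n\big)F_{(\ell+1)},\qquad\int e^{F_{(1)}}d\gamma\le e^{O(n)}.$$
By Markov's inequality, Hölder's inequality, and (7), all but a vanishing fraction of the nodes at each level $k<K$ satisfy
$$\int e^{\Gamma_u}d\gamma\le e^{n(m_k^*-\eta_0)+o(n)} .\tag{9}$$
For leaves, the integral equals $e^{nP/2}=e^{nm_K^*}$.

*States.* We say that *state $(k,t)$ holds* if $t+r_k<D_k^*$ and, along a subsequence, a fixed positive fraction of the level-$k$ nodes have sets $A_u\subset\mathcal D_u$ with
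$$\mu(A_u)\ge e^{-n(t+r_k)-o(n)},\qquad\Gamma_u\ge n\Pi_k(t+r_k)-o(n)\ \text{ on }A_u .$$

To start, note that $D_K^*=C$. Choose $D<C$ with $D-R>\bar t$ and $m_K^*-m_K(D)<E_K$. The cap $\{\mathbf x(w)\cdot\mathbf y\ge n\Pi_K(D)\}$ has measure $e^{-nD+o(n)}$.

Outside $\mathcal D_w$, the leaf $w$ is not among the first $\ell$ leaves. If half of the cap lies there, Lemma 1 shows that the maximum likelihood list decoder misses $w$ with probability at least $e^{-n(m_K^*-m_K(D))-o(n)}$. That decoder minimizes $p_K$, so this happens for a vanishing fraction of the messages. Hence state $(K,D-R)$ holds.

*Transitions.* Suppose state $(k,t)$ holds, with $\bar t<t<C-R$. Call $\mathbf y\in A_u$ *contested at level $j<k$* if
$$\Gamma_{u_j}(\mathbf y)\ge F_{u_{j+1}}(\mathbf y)-\epsilon'n .$$
Each point is either uncontested or contested at one of $k$ levels. After losing constant factors in measure and in the fraction of nodes, and passing to a subsequence, we may assume that the same alternative holds throughout every $A_u$.

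*Case 1: the points are uncontested.* Apply Lemma 6 to $\Gamma_u$, with $\delta$ small enough that $2c\delta\sqrt P\le\epsilon'$. By the Lipschitz bound, $F_{u_{j+1}}>\Gamma_{u_j}$ on the new set, for every $j<k$. Since $\Gamma_{u_j}$ is at least the $n$th largest value among the children of $u_j$, the new set lies in $\mathcal D_u$. Thus state $(k,t-\delta)$ holds.

*Case 2: the points are contested at level $j$.* A fixed positive fraction of the level-$j$ nodes $v$ have a fixed positive fraction of their level-$k$ descendants among our nodes. For such a $v$, let $A_v$ be the union of the corresponding sets $A_u$. It lies in $\mathcal D_v$. Since the sets overlap at most $n^{k-j}$ times,
$$\mu(A_v)\ge e^{-n(t+r_j)-o(n)}.$$
Using $F_{u_{j+1}}\ge\Gamma_u$ and then (8), we have on $A_v$
$$\Gamma_v\ge n\big(\Pi_k(t+r_k)-\epsilon'\big)-o(n)\ge n\Pi_j(t+r_j)-o(n).$$

It remains to check that $t+r_j<D_j^*$. Suppose instead that $t_j=D_j^*-r_j\le t$. Lemma 1, Lemma 2, and (8), in that order, give
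$$\begin{aligned}\frac1n\log\int e^{\Gamma_v}d\gamma&\ge m_k(t+r_k)+r_k-r_j-O(\epsilon)-o(1)\\&\ge m_k(t_j+r_k)+r_k-r_j-O(\epsilon)-o(1)\\&\ge m_j^*-O(\epsilon)-o(1).\end{aligned}$$
For small $\epsilon$, this contradicts (9). Thus state $(j,t)$ holds.

*Termination.* On entering a level $k$, the interval $[\bar t+r_k,t+r_k]$ is a compact subset of $(0,D_k^*)$. Choose one admissible step size for that interval that divides $t-\bar t$. The level decreases at most $K$ times, so some state $(k,\bar t)$ is reached in finitely many transitions.

The union of its sets has measure at least $e^{-n\bar t-o(n)}$. On this union, (8) gives $F\ge n\Pi_0(\bar t)-o(n)$. Taking $\epsilon$ small finishes the proof. ∎

**Lemma 8.** *Let $F_1,\dots,F_L$ be the root functions of $L$ code sequences that satisfy the hypotheses of Lemma 7 with the same parameters. Fix $\epsilon>0$.*

*(a) For any fixed $L$, along a subsequence,*
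$$\int e^{\min_iF_i}\,d\gamma\ge e^{n(H(b)-\epsilon)}.$$

*(b) If $L$ is large enough, depending only on $\epsilon$ and the parameters, then along a subsequence some pair $i\ne j$ satisfies*
$$\int e^{\min(F_i,F_j)}\,d\gamma\ge e^{n(H(b)+a^2/4-\epsilon)}.$$

*Proof.* For (a), apply Lemma 7 to each code with a small $\bar t$. By Lévy's inequality and the Lipschitz bound, $F_i\ge n(b-\epsilon_0-O(\sqrt{\bar t}))$ on a set whose measure tends to one. Intersect these sets and apply Lemma 1. Part (b) is proved in Appendix C. ∎

By (3) and (5),
$$P/2+R-H(b)=\hat E_1(\mathbf g)+(P-Q)/2 .\tag{10}$$

*Proof of Theorem 1(a).* If $E_1=0$, this is the converse to the coding theorem. Otherwise $P^*>e^{2R}-1$. Suppose some $P<P^*$ suffices. By increasing it, we may assume $P>e^{2R}-1$.

Divide the values of $w_1$ into $\ell+1$ equal groups, discarding any remainder. Each group is a code with the same rates and exponents. The level-one list always misses a whole group, so
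$$p_1\ge e^{-n(P/2+R)-o(n)}\int e^{\min_iF_i}d\gamma .$$
Lemma 8(a) and (10) now give $E_1\le\hat E_1(\mathbf g)+(P-Q)/2$ for all gains allowed in Lemma 7.

Take $\mathbf g=\mathbf 1+\tau(\mathbf g^*-\mathbf 1)$. Its power $Q$ increases continuously with $\tau$ and reaches $P$ at some $\tau_0<1$. Letting $\tau\uparrow\tau_0$ and using (6) gives $E_1\le\tau_0E_1$, a contradiction. ∎

*Proof of Theorem 2.* Lemma 4 gives achievability.

For a bit or header, each value indexes a layered code. Use both values of the bit, or choose $L$ header values whose conditional error probabilities are within a constant factor of the averages. For two values $i\ne j$, the conditional probabilities of misdecoding them sum to at least
$$e^{-n(P/2+R)-o(n)}\int e^{\min(F_i,F_j)}d\gamma.$$
Apply Lemma 8 and (10) with $\mathbf g=\mathbf g^*$, for which $Q=P^*$ and $\hat E_1=E_1$. Part (a) gives the bound on $E_{\rm BIT}$, and part (b) gives the bound on $E_{\rm HEAD}$.

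For a red alert, let $\mathbf e$ be a unit vector parallel to $\mathbf x(0)$, and fix $\delta>0$. Along a subsequence, there is a number $\beta$ such that a fixed fraction of the messages have both of the following properties:

- $\mathbf x(w)\cdot\mathbf e/\sqrt n\in[\beta,\beta+\delta]$;
- with probability at least $1/2$, the message is decoded correctly and no flag is raised.

By Lemma 5(a), these messages contain a layered subcode. Translating it by $-\beta\sqrt n\,\mathbf e$ preserves its error probabilities and lowers its power to at most $P-\beta^2+O(\delta)$. Theorem 1(a) gives $\beta^2\le P-P^*+O(\delta)$. Each of these messages therefore satisfies
$$|\mathbf x(w)-\mathbf x(0)|^2\le n\Big(P+P_{\rm alert}+2\sqrt{P_{\rm alert}(P-P^*)}+O(\sqrt\delta)\Big).$$
By a Gaussian change of measure, its unflagged decoding region has probability at least $e^{-|\mathbf x(w)-\mathbf x(0)|^2/2-O(\sqrt n)}$ under $\mathbf x(0)$. There are $e^{nR+o(n)}$ such regions, and they are disjoint. Sum their probabilities and let $\delta\to0$. ∎

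## VII. Conclusions

A single quantity, $P^*$, determines both which layered exponents are feasible and what spare power can buy. With bounded lists, the characterization of layered exponents is complete. With ordinary decoding, we have proved tightness only when $\rho^*<1$, although the converse holds everywhere. The remaining regime includes, at $K=1$, the classical low-rate reliability problem for the AWGN channel, which we do not resolve.

## Appendix A: Proof of Lemma 5

(a) Suppose a fraction $\theta$ of the nodes at some level are marked. Then at least a fraction $\theta/2$ of their parents have at least a fraction $\theta/2$ of their children marked. Mark those parents and repeat up to the root. This yields a subtree in which each $M_k$ is reduced by a constant factor. Its average error probabilities increase by at most a constant factor.

(b) Let $\iota_w(\mathbf y)$ be the logarithm of the likelihood of $w$ divided by the average likelihood of the $M_K$ children of its parent. Separating the outcomes in which $w$ is listed from those in which it is not gives
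$$\mathbb P\big(\iota_w<\log M_K-n\eta/4\big)\le p_K+\ell e^{-n\eta/4}\to0 .$$
For all but a vanishing fraction of the messages, the conditional median of $\iota_w$ is thus at least $\log M_K-n\eta/4$. The function $\iota_w$ is $2\sqrt{nP}$-Lipschitz. For these messages, Gaussian concentration gives
$$\mathbb P\big(\iota_w<\log M_K-n\eta/2\mid w\big)\le e^{-n\eta^2/(128P)} .$$

Restrict to a subtree of these messages using (a). Below each remaining level-$(K-1)$ node, draw $e^{n(R_K-\eta)}$ children independently and uniformly. Given the parent, decode to a drawn child with $\iota\ge\log M_K-n\eta/2$.

Since $e^{\iota}$ averages to one over the original siblings, each wrong draw passes this test with probability $O(e^{n\eta/2}/M_K)$. The last layer therefore has a positive exponent. The expected errors in the earlier layers increase by at most a constant factor, and Markov's inequality supplies a fixed subcode. ∎

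## Appendix B: Proof of Lemma 6

Let $\mathbf B$ be standard Brownian motion in $\mathbb R^n$ on $[0,1]$. For a progressively measurable drift $\mathbf h$, write $\|\mathbf h\|^2=\int_0^1|\mathbf h_s|^2ds$, with the associated inner product $\langle\cdot,\cdot\rangle$. The symbols $O_P$ and $o_P$ denote bounds in probability. We use two standard facts.

First, if $\|\mathbf h\|<\infty$ almost surely and $G\ge0$, Girsanov's theorem and localization give
$$\mathbb E\Big[G\big(\mathbf B_1+\textstyle\int\mathbf h\,ds\big)\,e^{-\int\mathbf h\cdot d\mathbf B-\|\mathbf h\|^2/2}\Big]\le\displaystyle\int G\,d\gamma .\tag{11}$$
If $\mathbb E\|\mathbf h\|^2=O(n)$, the stochastic integral is $O_P(\sqrt n)$. Markov's inequality then gives
$$\log G\big(\mathbf B_1+\textstyle\int\mathbf h\,ds\big)\le\displaystyle\log\int G\,d\gamma+\tfrac12\|\mathbf h\|^2+O_P(\sqrt n).\tag{12}$$

Second, let $\varphi$ be a Lipschitz function minus a nonnegative multiple of $|\mathbf z|^2$. There is a drift $\mathbf h$ adapted to $\mathbf B$, the *Föllmer drift* [14], [16], such that $\mathbb E\|\mathbf h\|^2<\infty$ and
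$$\varphi\big(\mathbf B_1+\textstyle\int\mathbf h\,ds\big)=\displaystyle\log\int e^\varphi d\gamma+\tfrac12\|\mathbf h\|^2+\int\mathbf h\cdot d\mathbf B .\tag{13}$$
To obtain it, put $U(s,\mathbf x)=\log\mathbb E\,e^{\varphi(\mathbf x+\mathbf B_{1-s})}$. Its gradient has at most linear growth, so $d\mathbf X=\nabla U(s,\mathbf X)\,ds+d\mathbf B$ has a strong solution with $\mathbf X_0=\mathbf 0$. Take $\mathbf h_s=\nabla U(s,\mathbf X_s)$. Itô's formula gives (13).

*A line of random points.* Put $\alpha^2=e^{2D}-1$, and let
$$\tilde A=\big\{r\mathbf y:\ \mathbf y\in A,\ e^D\le r\le e^D+1/n\big\}.$$
Since $D+I(e^{2D})=\alpha^2/2$, we have $\gamma(\tilde A)\ge e^{-n\alpha^2/2-o(n)}$. On $\tilde A$, homogeneity gives $\Gamma\ge n(a\alpha+b)-o(n)$.

Let $\mathbf h$ be the Föllmer drift for $\varphi=-n\operatorname{dist}(\cdot,\tilde A)$. Set $\mathbf V=\int\mathbf h\,ds$ and $\mathbf Y_\kappa=\mathbf B_1+\kappa\mathbf V$. Taking expectations in (13) shows that $\mathbb E\|\mathbf h\|^2=O(n)$ and $\operatorname{dist}(\mathbf Y_1,\tilde A)=O_P(1)$. Using (13) again,
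$$|\mathbf V|^2\le\|\mathbf h\|^2\le n\alpha^2+o_P(n).$$

We also have $|\mathbf B_1|^2=n+o_P(n)$ and $|\mathbf Y_1|^2=n(1+\alpha^2)+o_P(n)$. Hence $\mathbf B_1\cdot\mathbf V/n$ is within $o_P(1)$ of $[0,\alpha^2/2]$. Let $\zeta$ be the nearest multiple of $1/n$ in that interval. Then $|\mathbf V|^2/n=\alpha^2-2\zeta+o_P(1)$, and uniformly for bounded $\kappa$,
$$\frac{|\mathbf Y_\kappa|^2}n=\nu_\kappa+o_P(1),\qquad\nu_\kappa=1+\kappa^2\alpha^2+2\chi_\kappa,\qquad\chi_\kappa=\zeta\kappa(1-\kappa).$$
The function
$$f(\kappa)=\Gamma(\mathbf Y_\kappa)/n-a\alpha\kappa-b$$
is convex, and $f(1)\ge-o_P(1)$.

*Moving outward.* Let $\xi=\xi(b)$ and $\kappa_*=a/(\xi\alpha)$. Since $D<D^*$, we have $\kappa_*>1$. The function
$$G(\mathbf z)=\exp\Big(\xi\Gamma(\mathbf z)-\tfrac12(\xi^2-1)|\mathbf z|^2+n\log\xi\Big)$$
satisfies $\int G\,d\gamma=\int e^\Gamma d\gamma$, by the substitution $\mathbf y=\xi\mathbf z$. Apply (12) to the drift $\kappa_*\mathbf h$. Using $m^*=a^2/2+b\xi-I(\xi^2)$ and $\xi^2-1=b\xi$, we get
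$$\xi\,\Gamma(\mathbf Y_{\kappa_*})/n\le a^2+b\xi+b\xi\chi_{\kappa_*}+o_P(1).$$
Equivalently, $f(\kappa_*)\le-b\zeta\kappa_*(\kappa_*-1)+o_P(1)$. Convexity now gives, uniformly for $0\le\kappa\le1$,
$$f(\kappa)\ge b\zeta\kappa_*(1-\kappa)-o_P(1).\tag{14}$$

*Moving inward.* Define $D_\kappa=\frac12\log\nu_\kappa-\chi_\kappa$. This equals $D$ at $\kappa=1$, and it is at most $\frac12\log(1+\kappa^2\alpha^2)$ for $0\le\kappa\le1$. By continuity, we can choose $\kappa=\kappa(\zeta)\le1$ with $D_\kappa=D-\delta$ and $1-\kappa=O(\delta)$.

For small $\delta$ we have $e^{\chi_\kappa}\le\kappa_*$, and so
$$e^{\chi_\kappa}-1\le\chi_\kappa e^{\chi_\kappa}\le\zeta\kappa_*(1-\kappa).$$
Also, $\nu_\kappa-e^{2\chi_\kappa}\le\kappa^2\alpha^2$. Together with (14), these bounds give
$$\sqrt{\nu_\kappa}\,\Pi(D-\delta)=a\sqrt{\nu_\kappa-e^{2\chi_\kappa}}+be^{\chi_\kappa}\le\Gamma(\mathbf Y_\kappa)/n+o_P(1).$$

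Let $A'$ consist of the points of $\Omega$ within $c\delta\sqrt n$ of $A$ at which $\Gamma\ge n\Pi(D-\delta)-o(n)$. Since $|\mathbf Y_\kappa-\mathbf Y_1|=(1-\kappa)|\mathbf V|$, suitable choices of $c$ and the $o(n)$ term ensure that the radial projection of $\mathbf Y_\kappa$ lies in $A'$ with probability tending to one.

*Measure.* The variable $\zeta$ takes $O(n)$ values. Hence, for one fixed value of $\zeta$, all the preceding estimates and the bound $|\int\mathbf h\cdot d\mathbf B|\le n^{3/4}$ hold on an event of probability at least a constant times $1/n$. On this event, $\kappa$ is deterministic.

Let $\mathcal Z$ be the part of the cone through $A'$ where $|\mathbf y|^2/n\ge\nu_\kappa-o(1)$. Apply (11) to its indicator and the drift $\kappa\mathbf h$. Since $\nu_\kappa\ge1$,
$$e^{-n\kappa^2\alpha^2/2-o(n)}\le\gamma(\mathcal Z)\le\mu(A')\,e^{-nI(\nu_\kappa)+o(n)} .$$
Finally, $\kappa^2\alpha^2/2-I(\nu_\kappa)=D_\kappa=D-\delta$. All constants can be chosen uniformly on the given compact interval. ∎

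## Appendix C: Proof of Lemma 8(b)

Let $\xi=\xi(b)=\sigma_1e^R$, which exceeds one. Put $\lambda=1/(1+\xi^2)$ and
$$G_i(\mathbf z)=\xi F_i(\mathbf z)-\tfrac12(\xi^2-1)|\mathbf z|^2+n\log\xi,\qquad\psi_i=\frac1\lambda\log\int e^{\lambda G_i}d\gamma .$$
Rescaling gives $\int e^{\min(G_i,G_j)}d\gamma=\int e^{\min(F_i,F_j)}d\gamma$.

Take $\alpha=a/(2\xi)$ and $\bar t=\frac12\log(1+\alpha^2)$. Since $Q\ge e^{2R}-1$,
$$e^{2(C-R)}\ge1+a^2e^{-2R}>1+\alpha^2,$$
so Lemma 7 applies at $\bar t$. As in Appendix B, it gives a set of Gaussian measure at least $e^{-n\alpha^2/2-o(n)}$ on which $|\mathbf z|^2=n(1+\alpha^2)+o(n)$ and $F_i\ge n(a\alpha+b-O(\epsilon_0))$. Integrating over this set,
$$\frac{\psi_i}n\ge H(b)+\xi a\alpha-\xi^2\alpha^2-O(\epsilon_0)-o(1)=H(b)+\frac{a^2}4-O(\epsilon_0)-o(1).\tag{15}$$

Let $\mathbf h_i$ be the Föllmer drift for $\lambda G_i$, using the same Brownian motion for every $i$. Put $\mathbf V_i=\int\mathbf h_i\,ds$. Since $\sup G_i=O(n)$, (13) and (15) give $\mathbb E\|\mathbf h_i\|^2=O(n)$ and $\|\mathbf h_i\|^2\le c_1n+o_P(n)$. The constant $c_1$ does not depend on $L$.

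For $i\ne j$, the function
$$f(\theta)=G_i(\mathbf B_1+\mathbf V_i+\theta\mathbf V_j)+\tfrac12(\xi^2-1)\theta^2|\mathbf V_j|^2$$
is convex. Take $\theta=n^{-1/4}$. By (13) and (12), respectively,
$$f(0)=\psi_i+\frac{\|\mathbf h_i\|^2}{2\lambda}+O_P(\sqrt n),\qquad f(-\theta)\le\psi_i+\frac{\|\mathbf h_i-\theta\mathbf h_j\|^2}{2\lambda}+O_P(\sqrt n).$$
Convexity gives $f(1)\ge f(0)+(f(0)-f(-\theta))/\theta$, and therefore
$$f(1)\ge\psi_i+\frac{\|\mathbf h_i\|^2}{2\lambda}+\frac{\langle\mathbf h_i,\mathbf h_j\rangle}{\lambda}-o_P(n).$$
Using $|\mathbf V_j|\le\|\mathbf h_j\|$ and $1/\lambda=1+\xi^2$, we obtain
$$G_i(\mathbf B_1+\mathbf V_i+\mathbf V_j)-\tfrac12\|\mathbf h_i+\mathbf h_j\|^2\ge\psi_i+\xi^2\Big[\frac{\|\mathbf h_i\|^2-\|\mathbf h_j\|^2}2+\langle\mathbf h_i,\mathbf h_j\rangle\Big]-o_P(n).\tag{16}$$
The same holds with $i$ and $j$ exchanged.

With probability tending to one, every $\|\mathbf h_i\|^2$ is at most $(c_1+1)n$. If $L$ is large, the pigeonhole principle then gives $q\ge1+(c_1+1)/\epsilon_0$ drifts whose squared norms differ by at most $\epsilon_0n$. The squared norm of their sum is nonnegative, so two of them have inner product at least $-(c_1+1)n/(q-1)\ge-\epsilon_0n$.

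Along a subsequence, one fixed pair has both properties with probability at least $1/(2L^2)$. On that event, the bracket in (16) is at least $-\frac32\epsilon_0n$ in both orders. Apply (11) to $e^{\min(G_i,G_j)}$ and the drift $\mathbf h_i+\mathbf h_j$, and use (15). Taking $\epsilon_0$ small proves the claim. ∎

## References

[1] S. Borade, B. Nakiboğlu, and L. Zheng, "Unequal error protection: An information-theoretic perspective," *IEEE Trans. Inf. Theory*, 2009; arXiv:0803.2570.

[2] B. Nazer, Y. Shkel, and S. C. Draper, "The AWGN red alert problem," arXiv preprint, 2011.

[3] C. E. Shannon, "Probability of error for optimal codes in a Gaussian channel," *Bell Syst. Tech. J.*, 1959.

[4] B. Nakiboğlu, S. K. Gorantla, L. Zheng, and T. P. Coleman, "Bit-wise unequal error protection for variable length block codes with feedback," arXiv:1101.1934.

[5] T. M. Cover, "Broadcast channels," *IEEE Trans. Inf. Theory*, 1972.

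[6] J. Körner and A. Sgarro, "Universally attainable error exponents for broadcast channels with degraded message sets," *IEEE Trans. Inf. Theory*, 1980.

[7] L. Weng, S. S. Pradhan, and A. Anastasopoulos, "Error exponent regions for Gaussian broadcast and multiple-access channels," *IEEE Trans. Inf. Theory*, 2008.

[8] Y. Kaspi and N. Merhav, "Error exponents for broadcast channels with degraded message sets," *IEEE Trans. Inf. Theory*, 2011.

[9] H. W. Chung, B. M. Sadler, L. Zheng, and A. O. Hero, "Unequal error protection querying policies for the noisy 20 questions problem," arXiv:1606.09233.

[10] N. Weinberger and N. Merhav, "Lower bounds on parameter modulation–estimation under bandwidth constraints," arXiv:1606.06576.

[11] M. V. Burnashev, "On minimum attainable mean-square error in transmission of a parameter over a channel with white Gaussian noise," *Probl. Inf. Transm.*, vol. 21, no. 4, 1985.

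[12] R. G. Gallager, *Information Theory and Reliable Communication*. Wiley, 1968.

[13] B. Derrida, "A generalization of the random energy model which includes correlations between energies," *J. Physique Lett.*, 1985.

[14] H. Föllmer, "An entropy approach to the time reversal of diffusion processes," in *Stochastic Differential Systems*. Springer, 1985.

[15] M. Boué and P. Dupuis, "A variational representation for certain functionals of Brownian motion," *Ann. Probab.*, 1998.

[16] J. Lehec, "Representation formula for the entropy and functional inequalities," *Ann. Inst. H. Poincaré Probab. Statist.*, 2013.

[17] W.-K. Chen, "A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses," arXiv:2311.08351.
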